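\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\initial}{in}

\begin{document}

\title[Generic root counts and generic translates]{Generic root counts and generic translates\\ in tropical geometry}
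\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T90, 14M25, 13P15}
\keywords{tropical geometry, generic root counts, tropical intersection numbers, tropical flatness.}

\begin{abstract}
A theorem of Helminck and Ren computes the generic root count of a parametrized intersection $X_1\cap\dots\cap X_k$ in a torus as a tropical intersection number, at any tropically flat point with bounded tropical prevariety. Its proof depends on the lifting theorem of Osserman and Rabinoff, and through it on intersection theory for Berkovich spaces. We give a short algebraic proof that uses neither. Boundedness makes the family of all translated intersections finite near the identity, the Cohen-Macaulay property makes it flat, and the Gauss valuation computes its degree. We also show that tropical flatness has to be understood with weights for the formula to hold. Without weights it becomes an inequality, which is an equality for flat families.
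\end{abstract}

\maketitle

\section{Introduction}

The equations
\begin{equation}\label{eq:intro}
  x+y+1=0\quad\text{and}\quad xy+ax+b=0
\end{equation}
have two solutions in the torus for general values of the parameters $a,b$. This number, the \emph{generic root count}, can be read off from a single choice of parameters in a valued field. If $\val(a)=0$ and $\val(b)=1$, then the two tropical curves of System~\eqref{eq:intro} overlap in the segment $[0,1]\times\{0\}$. This intersection is not transverse, but it is bounded, and a small displacement turns it into two points of multiplicity one.

The classical result of this type is Bernstein's theorem \cite{Ber75}, which concerns $n$ hypersurfaces in an $n$-dimensional torus. Helminck and Ren \cite[Theorem~4.5]{HR25} extended it to higher codimension. They take families $X_1,\dots,X_k$ of subschemes of a torus over a parameter space $Y$, which are generically Cohen-Macaulay, pure and of complementary dimension. Their theorem says that the generic root count of $X=\bigcap_iX_i$ is the tropical intersection number of the fibers over a point $P\in Y^\an$ if
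\begin{enumerate}
\item the $X_i$ are \emph{tropically flat} over $P$, and
\item the prevariety $\bigcap_i\trop(X_{i,P})$ is bounded.
\end{enumerate}

Their proof spreads the hypotheses out over an open subset of $Y$, applies a lifting theorem of Osserman and Rabinoff \cite[Corollary~6.13]{OR13} to a nearby fiber, and converts Serre's intersection multiplicities into lengths. Most of the work lies in the lifting theorem. It combines a continuity theorem for intersection numbers on Berkovich spaces with the results of Osserman and Payne \cite{OP13}, which use intersection theory on toric varieties and over non-noetherian valuation rings. A more elementary approach was found recently for augmented vertically parametrized systems \cite{FHH+26}, where one can arrange for the tropicalizations to meet transversally.

In this paper we prove the general theorem, Theorem~\ref{thm:main}, using only textbook commutative algebra and the basic structure of tropical varieties. No lifting theorem or analytic geometry is needed.

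\subsection{The family of translates}
We consider the intersections $\bigcap_it_i^{-1}X_{i,Q}$ for all parameters $Q$ and all torus elements $t_1,\dots,t_k$ at once. The proof has three steps.
\begin{enumerate}
\item For generic $t$, the length of this intersection is the tropical intersection number of the $X_{i,Q}$ (Proposition~\ref{prop:translates}). To see this, we reduce modulo the Gauss valuation in $t$.
\item The family is finite over a \emph{Zariski} neighborhood of the point $t=1$, $Q=P$ (Proposition~\ref{prop:finite}). Indeed, a root escaping from the torus would produce a ray in the prevariety.
\item For generic $Q$ the family is Cohen-Macaulay, and hence flat near $t=1$. So the length at $t=1$ equals the length for generic $t$.
\end{enumerate}

Each step has predecessors. The formula in Step~(1) is known: it is a case of the Sturmfels-Tevelev multiplicity formula \cite{ST08,BPR16}, and generic translates are treated in \cite{OP13,JY16}. We prove it directly, following Jensen and Yu \cite{JY16} in translating by indeterminates. Step~(2) adapts the leading term argument of Bernstein \cite{Ber75}; a related criterion over $\CC$ is recalled in \cite[Proposition~2.5]{Est18}. The idea of conserving an intersection number along a family of translates is that of Osserman and Rabinoff. They count the roots over each connected component of the prevariety separately, which requires an analytic family. Our observation is that for the total count an algebraic family suffices, and that it can include the parameters as well.

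\subsection{The role of the weights}
One point in the statement needs care. Tropical flatness enters the proof in \cite{HR25} through the assertion that $\trop(X_{i,Q})=\trop(X_{i,P})$ for $Q$ near $P$ \cite[Corollary~3.9]{HR25}, and this is used as an equality of \emph{weighted} complexes. The definition of tropical flatness, however, controls only the underlying sets. If it is read in that weaker sense, then the formula can fail, see Example~\ref{ex:weights}.

We therefore treat both readings. Theorem~\ref{thm:main}(1) is the theorem of Helminck and Ren, with the weights included as their proof requires. Parts (2) and (3) assume nothing about weights. They show that the formula still holds at all points over a dense open subset of $Y$, that it is an upper bound at $P$, and that it is exact at $P$ if the $X_i$ are flat there in the usual sense.

\section{Preliminaries}
This section sets up the notation and lists the standard facts that we use.

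\subsection{Families and root counts}
\begin{notation}\label{not:main}
Let $K$ be an algebraically closed field with a valuation $\val\colon K^*\to\RR$, possibly trivial. Let $Y=\Spec(A)$ be integral and of finite type over $K$, with generic point $\eta$. We write $T=\Gm^n$, with coordinates $x=(x_1,\dots,x_n)$. We fix closed subschemes $X_1,\dots,X_k\subseteq T\times Y$ with ideals $I_i\subseteq A[x^\pm]$, and set $X=\bigcap_iX_i$. We assume that they are \emph{generically pure of complementary dimension}: each $X_{i,\eta}$ has pure codimension $d_i$, and $d_1+\dots+d_k=n$.

The \emph{length} of an affine scheme over a field is the vector space dimension of its coordinate ring. The \emph{generic root count} $\ell_{X,\eta}$ is the length of $X_\eta$, and $X$ is \emph{generically finite} if $\ell_{X,\eta}<\infty$. We call $X_i$ \emph{generically Cohen-Macaulay} if $X_{i,\eta}$ is Cohen-Macaulay.

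A point $Q\in Y^\an$ is a point of $Y$ together with a valuation on its residue field $k(Q)$ that extends $\val$. The topology on $Y^\an$ is the coarsest for which the functions $Q\mapsto\val(a(Q))\in\RR\cup\{\infty\}$, $a\in A$, are continuous.
\end{notation}

We need the following facts from algebra.
\begin{enumerate}
\item[(A1)] For schemes of finite type over a field, being Cohen-Macaulay and pure is preserved by field extensions and products \cite[Theorems 2.1.7 and 2.1.10]{BH93}.
\item[(A2)] A local homomorphism $(R,\fm)\to B$ of noetherian local rings is flat if $R$ is regular, $B$ is Cohen-Macaulay and $\dim B=\dim R+\dim B/\fm B$ \cite[Theorem 23.1]{Mat86}.
\item[(A3)] A finitely generated algebra over a noetherian domain is a free module, and has fibers of constant dimension, over a dense open subset of the base \cite[Theorem 24.1]{Mat86}, \cite[Tag 05F7]{Stacks}.
\item[(A4)] Two distinct closed points of an irreducible variety over $K$ lie on an irreducible curve \cite[\S6]{Mum70}.
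\end{enumerate}

\subsection{Tropicalizations and intersection numbers}
Let $V\subseteq T_L$ be a closed subscheme over a valued field $L$. Its tropicalization and weights do not change under valued field extensions, so to describe them we take $L$ algebraically closed with value group $\RR$. Let $R$ be the valuation ring and $\kappa$ the residue field. Then $\trop(V)=\val(V(L))\subseteq\RR^n$. For $f=\sum c_\alpha x^\alpha$, the set $\trop(V(f))$ consists of the $w$ for which the minimum of $\val(c_\alpha)+\langle w,\alpha\rangle$ is attained at least twice. The \emph{initial degeneration} $\initial_0(V)\subseteq T_\kappa$ is the special fiber of the closure of $V$ in $T_R$.

The set $\trop(V)$ is the support of a finite rational polyhedral complex with the following properties, see \cite[Sections 3.2--3.4]{MS15}.
\begin{enumerate}
\item[(T1)] Its dimension is $\dim V$.
\item[(T2)] Let $\sigma$ be a cell of dimension $\dim V=n-d$. Let $\chi_\sigma\colon T\to\Gm^d$ be the monomial map given by a basis of the lattice of integer vectors orthogonal to $\sigma$. If $b\in T(L)$ and $\val(b)$ lies in the relative interior of $\sigma$, then $\initial_0(b^{-1}V)=\chi_\sigma^{-1}(D)$ for a finite scheme $D\subseteq(\Gm^d)_\kappa$. The length of $D$ is the \emph{weight} $m(\sigma)$.
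\end{enumerate}

\begin{definition}\label{def:number}
Let $V_1,\dots,V_k\subseteq T_L$ satisfy $\dim V_i\le n-d_i$. For small generic $u_1,\dots,u_k\in\RR^n$, the complexes $u_i+\trop(V_i)$ meet \emph{transversally}. This means that they have finitely many common points $w$, that each $w$ lies in the relative interiors of cells $u_i+\sigma_i$ of codimension $d_i$, and that the monomial map $\chi_w=(\chi_{\sigma_1},\dots,\chi_{\sigma_k})\colon T\to\Gm^n$ has nonzero determinant. The \emph{tropical intersection number} is
\begin{equation}\label{eq:displacement}
  \prod_{i=1}^k\trop(V_i)=\sum_w|\det\chi_w|\cdot m(\sigma_1)\cdots m(\sigma_k).
\end{equation}
\end{definition}

This is the displacement rule for the total multiplicity of the stable intersection \cite[Section 3.6]{MS15}, \cite[Section 2]{JY16}. If $N_i\subseteq\ZZ^n$ is the lattice parallel to $\sigma_i$, then $|\det\chi_w|$ is the usual product of the indices $[\ZZ^n:(N_1\cap\dots\cap N_{i-1})+N_i]$. Independence of the $u_i$ also follows from the proof of Proposition~\ref{prop:translates}.

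\subsection{Tropical flatness}
\begin{definition}[{\cite[Definitions 2.26 and 3.1]{HR25}}]\label{def:flat}
The family $X_i$ is \emph{tropically flat} over $P\in Y^\an$ if there are a valued extension $L$ of $K$, a point $P_L\in Y_L^\an$ over $P$, a neighborhood $U\subseteq Y_L^\an$ of $P_L$, and a finite set $F_i$ of generators of the ideal of $X_{i,L}$ over a Zariski neighborhood of $P_L$, such that
\begin{enumerate}
\item no nonzero coefficient of any $f\in F_i$ vanishes at $P_L$, and
\item $\trop(X_{i,Q})=\bigcap_{f\in F_i}\trop(V(f_Q))$ as sets for all $Q\in U$.
\end{enumerate}
We say that $X_i$ has \emph{constant weights} near $P$ if these data can be chosen so that $\trop(X_{i,Q})=\trop(X_{i,P})$ as weighted complexes, up to refinement, for all $Q\in U$.
\end{definition}

Condition (1) is the non-degeneracy condition of \cite{HR25}, in the form in which it is used there; see \cite[Lemma 3.2 and Remark 3.10]{HR25}.

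\begin{remark}\label{rem:basechange}
Suppose all $X_i$ are tropically flat over $P$. The finitely many valued fields $k(P_L)$ that occur embed over $k(P)$ into one complete, algebraically closed, non-trivially valued field $K'$ \cite[Section~5]{Gub13}. The scheme $Y_{K'}$ is integral because $K$ is algebraically closed. Base change to $K'$ preserves lengths, weighted tropicalizations, flatness and the properties in (A1), and the neighborhoods $U$ pull back. After this base change and after clearing denominators, we have $P\in Y(K)$ and $F_i\subseteq I_i$, and one neighborhood $U\subseteq Y^\an$ serves for all $i$.
\end{remark}

\begin{lemma}\label{lem:dense}
Let $K$ be complete and non-trivially valued, and let $Y_0\subseteq Y$ be dense and open. Every neighborhood of a point $P\in Y(K)$ in $Y^\an$ meets $Y_0(K)$.
\end{lemma}
\begin{proof}
Assume $P\notin Y_0$. By (A4) and normalization, there is a morphism $C\to Y$ from a smooth irreducible curve whose image contains $P$ and meets $Y_0$. All but finitely many points of $C(K)$ map to $Y_0$, and by the implicit function theorem no point of $C(K)$ is isolated.
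\end{proof}

\section{The family of translates}
In this section we compute the generic length of the family of translated intersections, and show that the family is finite near a point with bounded prevariety.

\begin{definition}\label{def:family}
Let $G=T^k$, with coordinates $t=(t_1,\dots,t_k)$, and let $S=G\times Y$. Let $Z\subseteq T\times S$ be defined by the polynomials $f(t_ix)$ for $f\in I_i$ and $i=1,\dots,k$. Let $p\colon Z\to S$ be the projection, and let $\ell(s)$ be the length of its fiber over $s\in S$. For $Q\in Y$, we denote the identity and the generic point of $G_{k(Q)}\subseteq S$ by $(1,Q)$ and $(\tau,Q)$.
\end{definition}

The fiber of $p$ over $(t,Q)$ is $\bigcap_it_i^{-1}X_{i,Q}$, so that $\ell(1,\eta)=\ell_{X,\eta}$. The substitution $y_i=t_ix$ gives an isomorphism over $Y$
\begin{equation}\label{eq:product}
  Z\cong T\times X_1\times_Y\dots\times_YX_k.
\end{equation}

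\subsection{Generic translates}
We start with a standard way to count the points of valuation zero in a finite scheme, compare \cite[Proposition~3.4.8]{MS15}. Recall that a module over a valuation ring is flat if and only if it is torsion-free.

\begin{lemma}\label{lem:count}
Let $L$ be a valued field with valuation ring $(R,\fm)$, and extend the valuation to $\overline L$. Let $C$ be an $R$-flat quotient of $R[x^\pm]$ whose generic fiber $V$ is finite over $L$. Then $\dim_{R/\fm}C/\fm C$ is the number of points $z\in V(\overline L)$ with $\val(z)=0$, counted with their lengths.
\end{lemma}
\begin{proof}
By base change we may assume $L=\overline L$. Write $C\subseteq C\otimes_RL=E_0\times E_1$, where $E_0$ is the product of the local rings at the points of valuation zero. Let $C_0$ be the image of $C$ in $E_0$. It is torsion-free and generated by the $x_j^{\pm1}$, which are integral over $R$ in $E_0$. So $C_0$ is free of rank $\dim_LE_0$.

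At each of the other points $z$, some $y\in\{x_1^{\pm1},\dots,x_n^{\pm1}\}$ has $\val(y(z))<0$. Then $1-y/y(z)$ lies in $1+\fm C$ and vanishes at $z$. A high power $g$ of the product of these elements lies in $1+\fm C$ and is zero in $E_1$. If $c\in C$ maps to zero in $C_0$, then $gc=0$, so $c=(1-g)c\in\fm C$. Hence $C/\fm C=C_0/\fm C_0$.
\end{proof}

\begin{proposition}\label{prop:translates}
Let $L$ be a valued field, and let $V_1,\dots,V_k\subseteq T_L$ be closed subschemes with $\dim V_i\le n-d_i$. Then $V=\bigcap_it_i^{-1}V_i\subseteq T_{L(t)}$ is finite, of length $\prod_i\trop(V_i)$.
\end{proposition}
\begin{proof}
We may assume that $L$ is algebraically closed with value group $\RR$. As in \eqref{eq:product}, $V$ is the generic fiber of a morphism $T\times V_1\times\dots\times V_k\to G$. The source has dimension at most $kn=\dim G$, so $V$ is finite. Replacing each $V_i$ by a translate $b_iV_i$ with $b_i\in T(L)$ amounts to an automorphism of $L(t)$, so it preserves the length of $V$. Take $\val(b_i)=u_i$ as in Definition~\ref{def:number}. We may thus assume that the $\trop(V_i)$ meet transversally, and must show that the length of $V$ is the sum \eqref{eq:displacement} over their common points.

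Give $L(t)$ the Gauss valuation, for which the valuation of a polynomial is the least valuation of a coefficient, and extend it to an algebraic closure. Since $\val(t_i)=0$, every geometric point $z$ of $V$ satisfies $\val(z)=\val(t_iz)\in\trop(V_i)$ for all $i$. So we fix $w\in\bigcap_i\trop(V_i)$ and count the points of valuation $w$. Translating all $V_i$ by one element of $T(L)$, we may assume $w=0$.

Let $R$ and $R'$ be the valuation rings of $L$ and $L(t)$, with residue fields $\kappa$ and $\kappa(t)$. Note that $R'$ is a localization of $R[t^\pm]$. Let $J_i$ be the intersection of the ideal of $V_i$ with $R[x^\pm]$. Then $B_i=R[x^\pm]/J_i$ is flat over $R$, with fibers $V_i$ and $\initial_0(V_i)$. Set
\[
  C=R'[x^\pm]\big/\big(f(t_ix)\mid f\in J_i,\ i=1,\dots,k\big).
\]
The substitution $y_i=t_ix$ shows that $C$ is a localization of $R[x^\pm]\otimes_RB_1\otimes_R\dots\otimes_RB_k$, so $C$ has no $R$-torsion. Every element of $R'$ is a unit times an element of $R$, so $C$ has no $R'$-torsion either. The generic fiber of $C$ is $V$. By Lemma~\ref{lem:count}, the number we want is the length of its special fiber $\bigcap_it_i^{-1}\initial_0(V_i)$ over $\kappa(t)$.

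By (T2), $\initial_0(V_i)=\chi_{\sigma_i}^{-1}(D_i)$ with $D_i$ of length $m(\sigma_i)$. The special fiber is therefore the preimage under $\chi_w$ of the product of the schemes $\chi_{\sigma_i}(t_i)^{-1}D_i$. As $\chi_w$ is finite and free of degree $|\det\chi_w|$, this preimage has length $|\det\chi_w|\cdot m(\sigma_1)\cdots m(\sigma_k)$.
\end{proof}

\begin{corollary}\label{cor:generic}
There is a dense open subset $Y_0\subseteq Y$ such that, for all $Q\in Y^\an$ over $Y_0$, we have $\dim X_{i,Q}\le n-d_i$ and $\prod_i\trop(X_{i,Q})=\ell(\tau,\eta)$.
\end{corollary}
\begin{proof}
By (A3), $\ell$ is constant on a dense open subset $W\subseteq S$. Let $Y_0$ be the open image of $W$ in $Y$, shrunk by (A3) so that the dimension bounds hold. For $Q$ over $Y_0$, the set $W$ meets $G_{k(Q)}$ and so contains $(\tau,Q)$. Thus $\ell(\tau,\eta)=\ell(\tau,Q)$, and Proposition~\ref{prop:translates} applies.
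\end{proof}

\subsection{Finiteness}
We next show that boundedness prevents roots from leaving the torus.

\begin{proposition}\label{prop:finite}
Let $P\in Y(K)$, and let $F_i\subseteq I_i$ be finite sets of nonzero Laurent polynomials whose nonzero coefficients do not vanish at $P$. If $\bigcap_i\bigcap_{f\in F_i}\trop(V(f_P))$ is bounded, then $p$ is finite over a Zariski neighborhood of $(1,P)$.
\end{proposition}
\begin{proof}
Let $\overline Z$ be the closure of $Z$ in $(\PP^1)^n\times S$. The image $E\subseteq S$ of $\overline Z\setminus Z$ is closed. Over $S\setminus E$ the morphism $p$ is proper and affine, hence finite. It remains to show that $(1,P)\notin E$.

Suppose otherwise. By (A4), some irreducible curve in $\overline Z$ meets $Z$ and passes through a point of $\overline Z\setminus Z$ over $(1,P)$. A formal branch of the curve at that point is a $K((z))$-point $(x(z),t(z),Q(z))$ of $Z$, where $t(z)$ and $Q(z)$ are power series with $t(0)=1$ and $Q(0)=P$, and
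\[
  x_j(z)=\xi_jz^{v_j}+\text{higher order terms},\qquad\xi\in(K^*)^n,\quad v\in\ZZ^n.
\]
Here $v\ne0$, because the branch leaves the torus.

Let $f=\sum_{\alpha\in\Lambda}c_\alpha x^\alpha\in F_i$, with all $c_\alpha\neq0$. Then $\sum_\alpha c_\alpha(Q(z))\,t_i(z)^\alpha x(z)^\alpha=0$, and the summand indexed by $\alpha$ has leading term $c_\alpha(P)\xi^\alpha z^{\langle v,\alpha\rangle}$. If $\Lambda_v\subseteq\Lambda$ is the subset on which $\langle v,\cdot\rangle$ is minimal, we obtain
\[
  \sum_{\alpha\in\Lambda_v}c_\alpha(P)\xi^\alpha=0.
\]
These terms are nonzero, so at least two of them have the least valuation. For $\lambda\gg0$, the exponents of those terms minimize $\val(c_\alpha(P))+\langle\val(\xi)+\lambda v,\alpha\rangle$ over all of $\Lambda$. Hence $\val(\xi)+\lambda v\in\trop(V(f_P))$ for all $f$ and all $\lambda\gg0$, which contradicts boundedness.
\end{proof}

\section{Bounded prevarieties and generic root counts}
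We now combine the two propositions to prove the main theorem, and then explain why the weights matter.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_k$ be generically Cohen-Macaulay and generically pure of complementary dimension. Let $P\in Y^\an$ be a point over which they are tropically flat and for which $\bigcap_i\trop(X_{i,P})$ is bounded. Then $X=\bigcap_iX_i$ is generically finite, and the following hold.
\begin{enumerate}
\item If the $X_i$ have constant weights near $P$, then
\[
  \ell_{X,\eta}=\prod_{i=1}^k\trop(X_{i,P}).
\]
\item In all cases, $\ell_{X,\eta}=\prod_i\trop(X_{i,Q})$ for every $Q\in Y^\an$ over a dense open subset of $Y$.
\item In all cases, $\ell_{X,\eta}\le\prod_i\trop(X_{i,P})$. Equality holds if each $X_i\to Y$ is flat at all points over $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{eq:key}
  \ell_{X,\eta}=\ell(1,\eta)=\ell(\tau,\eta)<\infty.
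\end{equation}
These numbers are unchanged by extending $K$, so we work in the setting of Remark~\ref{rem:basechange}. By Proposition~\ref{prop:finite}, the sheaf $M=p_*\cO_Z$ is coherent on a Zariski neighborhood of $(1,P)$. This neighborhood contains the generizations $(1,\eta)$, $(\tau,P)$ and $(\tau,\eta)$, and the fiber of $M$ at a point $s$ has dimension $\ell(s)$.

By \eqref{eq:product} and (A1), $Z_\eta$ is Cohen-Macaulay and pure of dimension $n+\sum_i(n-d_i)=kn$. The torus $G_{k(\eta)}$ is regular of the same dimension, and the fiber of $Z_\eta\to G_{k(\eta)}$ over $1$ is finite. By (A2), this morphism is flat along that fiber. So the stalk $M_{(1,\eta)}$ is free, and its rank is both $\ell(1,\eta)$ and $\ell(\tau,\eta)$. This proves \eqref{eq:key}.

Part (2) follows from \eqref{eq:key} and Corollary~\ref{cor:generic}, applied over the original field. For the other parts we remain over the extended field, and let $Y_0$ be as in that corollary. By Lemma~\ref{lem:dense}, there are points $Q\in U\cap Y_0(K)$ arbitrarily close to $P$. They satisfy $\ell_{X,\eta}=\prod_i\trop(X_{i,Q})$, which proves (1).

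For (3), take $Q$ so close to $P$ that the coefficients of all $f\in F_i$ have the same valuations at both points. Then $\trop(X_{i,P})=\trop(X_{i,Q})$ as sets, so $\dim X_{i,P}\le n-d_i$ by (T1). By Proposition~\ref{prop:translates}, the number $r=\prod_i\trop(X_{i,P})$ equals $\ell(\tau,P)$. Let $\cO$ be the local ring of $S$ at $(\tau,P)$, whose maximal ideal is $\fm_P\cO$. Nakayama's lemma gives an exact sequence
\[
  0\to N\to\cO^r\to M_{(\tau,P)}\to0,
\]
so $\ell(\tau,\eta)\le r$. Now assume flatness over $P$. The maximal ideals of the finite $\cO$-algebra $M_{(\tau,P)}$ are points of $Z$ over $P$, so this algebra is flat over $\cO_{Y,P}$ by \eqref{eq:product}. The sequence therefore remains exact modulo $\fm_P$, which gives $N/\fm_PN=0$. Hence $N=0$ and $\ell(\tau,\eta)=r$.
\end{proof}

The inequality in (3) can be strict, so the condition on the weights cannot be dropped from (1).

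\begin{example}\label{ex:weights}
Let $K=\CC\{\!\{s\}\!\}$, $A=K[a]$ and $n=k=1$. Let $X=X_1$ be defined by
\[
  f=(x-1)(x-2)\quad\text{and}\quad g=(x-1)(x-a),
\]
and let $P$ be the point $a=2$. Every fiber $X_Q$ contains $1$ and is contained in $\{1,2\}$. Thus
\[
  \trop(X_Q)=\{0\}=\trop(V(f_Q))\cap\trop(V(g_Q))
\]
as sets for all $Q\in Y^\an$. No coefficient of $f$ or $g$ vanishes at $P$, so $X$ is tropically flat over $P$, and its prevariety is bounded. The generic fiber is the reduced point $x=1$, which is Cohen-Macaulay and pure, and $\ell_{X,\eta}=1$. But $X_P=\{1,2\}$, so $\trop(X_P)$ is the origin with weight $2$. For an example with $k=2$, add a variable $y$ and take $X_2=V(y-1)$.
\end{example}

\begin{remark}
The flatness condition in Theorem~\ref{thm:main}(3) holds for hypersurfaces $V(f)$ with $f_P\ne0$, for linear spaces whose coefficient matrix has its generic rank at $P$, and for families that do not depend on the parameters. By (A3), it also holds for arbitrary families over a dense open subset of $Y$. In these cases the formula at $P$ follows from the set-theoretic definition of tropical flatness alone.
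\end{remark}

\end{document}
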